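\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\bu}{\mathbf u}
\newcommand{\x}{\mathbf x}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\um}{\underline m}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}{\xrightarrow{\;P\;}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the central limit theorem for\\ linear spectral statistics in elliptical distributions}
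\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Li, Liu and Zhou established a central limit theorem for linear spectral statistics of high-dimensional sample covariance matrices drawn from an elliptical population. This paper proves their theorem in full by a short argument. Two terms of the series for a log-determinant separate the radii of the observations from their directions and reduce the problem to a normal population. For a normal population, one exact identity expresses the statistic as a constant plus a Gaussian divergence, up to a negligible error. The mean, the variance and the normality of the limit all follow from that identity. The only random matrix results assumed are the Mar\v{c}enko--Pastur law and the limits of the extreme eigenvalues, both for Gaussian matrices.

\medskip
\noindent\textit{MSC:} Primary 60B20; secondary 60F05, 62H10.

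\noindent\textit{Keywords:} Covariance matrix, elliptical distribution, linear spectral statistic, Gaussian integration by parts.
\end{abstract}

\section{Introduction}

Many tests on a large covariance matrix are calibrated through the fluctuations of a \emph{linear spectral statistic} (LSS). If $B$ is a symmetric matrix with eigenvalues $\lambda_1,\ldots,\lambda_p$ and spectral distribution $F^B=p^{-1}\sum_i\delta_{\lambda_i}$, the LSS with test function $f$ is
\[
\int f(x)\,dF^B(x)=\frac1p\tr f(B).
\]
The case of interest is the sample covariance matrix
\[
B_n=\frac1n\sum_{j=1}^n\x_j\x_j'
\]
of $n$ centered observations in $\RR^p$, with $p$ and $n$ of the same order. \citet{J82} found a central limit theorem (CLT) for standard normal data. \citet{BS04} and \citet{PZ08} covered linear images of vectors with independent coordinates, and \citet{GLPP} covered a class of isotropic vectors with dependent coordinates.

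An elliptical observation has the form $\x=\xi A\bu$, where the direction $\bu$ is uniform on the unit sphere, the radius $\xi$ is independent of $\bu$, and $A$ is nonrandom. \citet{HLLZ} proved the CLT for this model when $\xi^2$ has mean $p$ and variance of order $p$. Their proof follows the scheme of Bai and Silverstein. It truncates the radii, decomposes the resolvent into martingale differences, proves tightness on a contour, and computes the mean in a separate expansion. It needs high moments of quadratic forms and $o(n^{-s})$ tail bounds for the extreme eigenvalues, and several steps are referred back to \citet{BS04}. \citet{YZ26} have recently placed the elliptical correction in a general framework, again by a martingale argument and with estimates of those two kinds among the hypotheses.

The proof given here needs none of these steps. It rests on two observations. First, the radii affect an LSS only through $\sum_jd_j$ and $\sum_jd_j^2$, where $d_j=\xi_j^2/p-1$, and they do so additively. Since a normal population is itself elliptical, one can pass from normal radii to general radii by dividing characteristic functions. Second, for a normal population the centered trace of the resolvent satisfies an exact linear equation, whose coefficients are normalized traces and whose noise term is a Gaussian divergence. The first observation would already give the theorem if the CLT of \citet{BS04} were quoted. We prove the normal case as well, so that no fluctuation result for random matrices is assumed.

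Both observations have precedents. \citet{HLLZ} interpret their correction term as a radial effect plus a directional one. For the determinant of a Gram matrix the radii factor out exactly, a fact used by \citet{HJP}; Lemma~\ref{lem:radial} is an asymptotic version for general $f$. Gaussian integration by parts is a standard route to CLTs for eigenvalues \citep{HKLNP,LP09,C09}. Writing a statistic as an approximate divergence is the idea behind loop equations \citep{Jo98} and their combination with Stein's method \citep{NP12,LLW19,GM25}. Comparing the resolvent with a deterministic matrix goes back at least to \citet{S95}, and the differential equation for the characteristic function to \citet{T80}. The contribution here is the radial expansion and the way these tools are combined.

Section~\ref{sec:main} states the theorem and the classical facts that are used. Section~\ref{sec:proof} contains the proof. Three elementary lemmas are proved in the Appendix.

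\section{Limit theory for the eigenvalues of $B_n$}\label{sec:main}

We work under the assumptions of \citet{HLLZ}.

\medskip\noindent\emph{Assumption} (a). $n,p\to\infty$ and $c_n=p/n\to c\in(0,\infty)$.

\medskip\noindent\emph{Assumption} (b). $\x_j=\xi_jA\bu_j$, where $A$ is a nonrandom $p\times p$ matrix, the $\bu_j$ are i.i.d.\ uniform on $S^{p-1}$, and the $\xi_j$ are i.i.d.\ and independent of the $\bu_j$. For some $\tau\ge0$ and $\kappa>0$,
\begin{equation}\label{moments}
E\xi_1^2=p,\qquad E\xi_1^4=p^2+\tau p+o(p),\qquad \sup_pE\Big|\frac{\xi_1^2-p}{\sqrt p}\Big|^{2+\kappa}<\infty .
\end{equation}

\noindent\emph{Assumption} (c). The matrices $\Sigma=AA'$ are bounded in spectral norm, and $H_p=F^\Sigma$ converges weakly to a distribution $H$.

\medskip
The Stieltjes transform of a distribution $F$ is $\int(x-z)^{-1}dF(x)$. Let $X$ be a $p\times n$ matrix with independent $N(0,1/n)$ entries, and put $W_n=\Sigma^{1/2}XX'\Sigma^{1/2}$. The following first-order results are classical. Part (i) is due to \citet{MP67} and \citet{S95}, and part (ii) to \citet{G80} and \citet{S85}.

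\begin{theorem}\label{thm:classical}
Let Assumptions (a) and (c) hold. Then, in probability:
\begin{itemize}
\item[\rm(i)] $F^{W_n}$ converges weakly to a distribution $F=F^{c,H}$ that depends only on $(c,H)$. The measure $cF+(1-c)\delta_0$ is also a distribution on $[0,\infty)$, and the Stieltjes transforms $m$ of $F$ and $\um$ of $cF+(1-c)\delta_0$ satisfy
\begin{equation}\label{mp}
m(z)=\int\rho_t(z)\,dH(t),\qquad \rho_t(z)=-\frac1{z(1+t\um(z))},\qquad \Im z>0 .
\end{equation}
\item[\rm(ii)] $\lambda_{\max}(XX')\to(1+\sqrt c)^2$, and $\lambda_{\min}(XX')\to(1-\sqrt c)^2$ if $c<1$.
\end{itemize}
\end{theorem}

Write $F_n=F^{c_n,H_p}$. Applying the theorem to $(\Sigma\otimes I_N,nN)$ in place of $(\Sigma,n)$, with $N$ large, gives two familiar consequences. The support of $F_n$ lies in $[\lambda_{\min}^\Sigma(1-\sqrt{c_n})_+^2,\lambda_{\max}^\Sigma(1+\sqrt{c_n})^2]$, and, by a diagonal argument, $F_n\to F$ weakly. Define
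\[
\cI=\Big[\liminf_p\lambda^\Sigma_{\min}(1-\sqrt c)_+^2,\ \limsup_p\lambda^\Sigma_{\max}(1+\sqrt c)^2\Big],\qquad
L_f(B)=p\int f\,d(F^B-F_n).
\]
If an eigenvalue of $B$ falls outside the domain of $f$, an event whose probability will tend to zero, $L_f(B)$ may be given any fixed value.

\begin{theorem}[\citealp{HLLZ}, Theorem 2.2]\label{thm:clt}
Let Assumptions (a)--(c) hold, and let $f_1,\ldots,f_\ell$ be analytic on an open interval containing $\cI$. Then $(L_{f_1}(B_n),\ldots,L_{f_\ell}(B_n))$ converges in distribution to a Gaussian vector $(X_{f_1},\ldots,X_{f_\ell})$ with
\begin{align}
EX_f={}&-\frac1{2\pi\ii}\oint_{\cC_1}f(z)\int\frac{c(\um'(z)t)^2}{\um(z)(1+t\um(z))^3}\,dH(t)\,dz\nonumber\\
&-\frac{\tau-2}{2\pi\ii}\oint_{\cC_1}f(z)\int\frac{(z\um(z)+1)\um'(z)t}{(1+t\um(z))^2}\,dH(t)\,dz,\label{mean}\\
\operatorname{Cov}(X_f,X_g)={}&-\frac1{2\pi^2}\oint_{\cC_1}\oint_{\cC_2}\frac{f(z)g(w)\um'(z)\um'(w)}{(\um(z)-\um(w))^2}\,dw\,dz\nonumber\\
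&+c(\tau-2)\int xf'(x)\,dF(x)\int xg'(x)\,dF(x).\label{cov}
\end{align}
Here $\cC_1$ and $\cC_2$ are disjoint, positively oriented contours around $\supp F$, within the region where the test functions are analytic.
\end{theorem}

\begin{remark}
Put $d_j=\xi_j^2/p-1$. The proof uses \eqref{moments} only through its consequences
\begin{equation}\label{lind}
Ed_1=0,\qquad nEd_1^2\to\tau/c,\qquad nE\big[d_1^2\mathbf 1_{\{|d_1|>\eta\}}\big]\to0\quad\text{for all }\eta>0 .
\end{equation}
The last condition in \eqref{moments} is printed without the supremum in \citet{HLLZ}, where it is used to obtain this Lindeberg condition. That condition cannot be dropped. For $\Sigma=I$ and $f(x)=x$ one has $L_f(B_n)=c_n\sum_jd_j$, so it is necessary by Feller's theorem.
\end{remark}

\section{Proof of Theorem \ref{thm:clt}}\label{sec:proof}

\subsection{Outline and reduction to two lemmas}

By the polar decomposition of $A$ and the rotation invariance of $\bu_j$, we may take $A=\Sigma^{1/2}$. We may also take the test functions real on the real axis, by separating real and imaginary parts. The right side of \eqref{mean} is linear in $f$, and that of \eqref{cov} is bilinear and symmetric. By the Cram\'er--Wold device it is therefore enough to treat a single $f$, and we write $L=L_f$.

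Let $\cI_r=\{z\in\CC:\dist(z,\cI)<r\}$. Fix $\varepsilon>0$ such that $f$ is holomorphic on $\cI_{5\varepsilon}$ and $0\notin\cI_{5\varepsilon}\setminus\cI$, and take
\[
\cC_1=\partial\cI_{4\varepsilon},\qquad\cC_2=\partial\cI_{3\varepsilon}.
\]
We assume $n$ so large that $\supp F_n\subset\cI_\varepsilon$. The letter $K$ denotes constants independent of $n$ and of points on the contours. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$.

The limit will be expressed through three functions:
\begin{align*}
q(z)&=1+z\um(z)=c\int\frac{x}{x-z}\,dF(x),\qquad D(z)=1-cz\int t\rho_t(z)^2\,dH(t),\\
k(z,w)&=c\int t\rho_t(z)\,\frac{z\rho_t(z)-w\rho_t(w)}{z-w}\,dH(t).
\end{align*}
By Lemmas~\ref{lem:rho} and~\ref{lem:algebra}, they are holomorphic off $\supp F$, and $D$ has no zeros there.

\begin{lemma}[Normal population]\label{lem:normal}
$L(W_n)$ converges in distribution to $N(\mu_0,\sigma_0^2)$, where
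\[
\mu_0=-\frac1{2\pi\ii}\oint_{\cC_1}f(z)\frac{k(z,z)}{D(z)}\,dz,\qquad
\sigma_0^2=\frac1{2\pi^2}\oint_{\cC_1}\oint_{\cC_2}f(z)f'(w)\frac{k(z,w)}{D(z)}\,dw\,dz .
\]
\end{lemma}

\begin{lemma}[Effect of the radii]\label{lem:radial}
Let $S_n=c_n\sum_jA\bu_j\bu_j'A'$, which is $B_n$ with all radii set to $\sqrt p$. Then
\[
L(B_n)=L(S_n)+\alpha\sum_{j=1}^nd_j+\frac{\tau\beta}{c}+o_p(1),
\]
where $\alpha=c\int xf'(x)\,dF(x)$ and $\beta=-\frac1{2\pi\ii}\oint_{\cC_1}fqq'\,dz$.
\end{lemma}

These two lemmas imply the theorem. The sum $\sum_jd_j$ is independent of $S_n$, and it converges to $N(0,\tau/c)$ by \eqref{lind} and Lindeberg's theorem. With $\gamma(\theta)=(\ii\theta\beta-\theta^2\alpha^2/2)/c$, Lemma~\ref{lem:radial} thus gives
\[
Ee^{\ii\theta L(B_n)}=e^{\tau\gamma(\theta)}Ee^{\ii\theta L(S_n)}+o(1),\qquad\theta\in\RR .
\]
Radii with $\xi_j^2\sim\chi_p^2$ satisfy \eqref{moments} with $\tau=2$, and for them $B_n$ has the law of $W_n$. So the same relation holds with $(W_n,2)$ in place of $(B_n,\tau)$. Eliminating $S_n$ and using Lemma~\ref{lem:normal}, we obtain
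\[
Ee^{\ii\theta L(B_n)}\to\exp\big\{\ii\theta\mu_0-\theta^2\sigma_0^2/2+(\tau-2)\gamma(\theta)\big\}.
\]
By L\'evy's continuity theorem, $L(B_n)$ has a normal limit, possibly degenerate, with mean $\mu_0+(\tau-2)\beta/c$ and variance $\sigma_0^2+(\tau-2)\alpha^2/c$.

By \eqref{alg1}, this mean equals \eqref{mean}. In $\sigma_0^2$, integrate by parts in $w$ and use \eqref{alg2}. The term $(z-w)^{-2}$ integrates to zero because the contours are disjoint, so the variance equals \eqref{cov} with $g=f$. Since $q$ and $k/D$ are holomorphic off $\supp F$, the values do not depend on our choice of contours. It remains to prove the two lemmas.

\subsection{The normal population: proof of Lemma \ref{lem:normal}}

Put $Y=\Sigma^{1/2}X$ and $W=W_n=YY'$. Let $\um_n$ be the Stieltjes transform of $c_nF_n+(1-c_n)\delta_0$. For $z\in\cC_1\cup\cC_2$ define
\[
G(z)=(W-zI)^{-1},\qquad R(z)=-\big(zI+z\um_n(z)\Sigma\big)^{-1},\qquad M(z)=\tr G(z)-\tr R(z).
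\]
Lemma~\ref{lem:rho}, applied to $(c_n,H_p)$, gives $\|R(z)\|\le K$. By \eqref{mp}, $p^{-1}\tr R$ is the Stieltjes transform of $F_n$. The event $\cE=\{\spec W\subset\cI_\varepsilon\}$ has probability tending to one by Theorem~\ref{thm:classical}(ii), and on it
\begin{equation}\label{cauchy}
L(W)=-\frac1{2\pi\ii}\oint_{\cC_1}f(z)M(z)\,dz .
\end{equation}

For a $p\times n$ matrix-valued function $V$ of $X$, write $\langle X,V\rangle=\tr X'V$. The Gaussian divergence of $V$ is
\[
\delta(V)=\langle X,V\rangle-\frac1n\dv V,\qquad\dv V=\sum_{i,j}\frac{\partial V_{ij}}{\partial X_{ij}} .
\]

\medskip\noindent\textbf{Step 1: An exact identity.}
Let $C$ be a nonrandom matrix that commutes with $\Sigma$ and satisfies $\|C\|\le K$. Consider
\[
V=\Sigma^{1/2}CRGY .
\]
From $dG=-G(dY\,Y'+Y\,dY')G$ we get
\begin{equation}\label{dV}
dV=\Sigma^{1/2}CRG\Sigma^{1/2}\,dX\,(I-Y'GY)-\Sigma^{1/2}CRGY\,dX'\,\Sigma^{1/2}GY .
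\end{equation}
Linear maps of the form $dX\mapsto P\,dX\,Q$ and $dX\mapsto P\,dX'\,Q$ have traces $\tr P\tr Q$ and $\tr PQ'$, respectively. Hence
\[
\dv V=\tr(C\Sigma RG)\,(n-\tr GW)-\tr(C\Sigma RG^2W).
\]
Because $GW=I+zG$, we have
\[
\langle X,V\rangle=\tr CR+z\tr CRG,\qquad n-\tr GW=-z(n\um_n+M).
\]
Finally, $zR+z\um_n\Sigma R=-I$. Combining these relations yields
\begin{equation}\label{key}
\tr C(G-R)=\frac zn\,M\tr(C\Sigma RG)+\frac1n\tr(C\Sigma RG^2W)-\delta(V).
\end{equation}
Denote by $V_z$ the field with $C=I$. In that case \eqref{key} reads
\begin{equation}\label{linear}
D_n(z)M(z)=k_n(z,z)-\delta(V_z),
\end{equation}
where
\[
D_n(z)=1-\frac zn\tr\Sigma R(z)G(z),\qquad k_n(z,w)=\frac1n\tr\Sigma R(z)G(z)G(w)W .
\]

\medskip\noindent\textbf{Step 2: The divergence is bounded in $L^2$.}
Fix a Lipschitz function $\psi:\RR\to[0,1]$ that equals $1$ on $\cI_\varepsilon\cap\RR$ and vanishes outside $\cI_{2\varepsilon}$. Set
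\[
\chi=\psi(\lambda_{\max}(W))\,\psi(\lambda_{\min}(W)).
\]
The singular values of $Y$ are $K$-Lipschitz functions of $X$, so $\|\nabla\chi\|_F\le K$. On the open set $\cE$ we have $\chi=1$, and hence $\delta(\chi V)=\delta(V)$.

On the support of $\chi$, both $\|Y\|$ and $\|G\|$ are at most $K$. There $\|V\|_F^2\le Kn$, and \eqref{dV} gives $\|dV\|_F\le K\|dX\|_F$. The squared moduli of all first partial derivatives of $\chi V$ therefore sum to at most $Kpn+Kn$. Lemma~\ref{lem:div} now yields
\begin{equation}\label{L2}
E|\delta(\chi V)|^2\le K .
\end{equation}

\medskip\noindent\textbf{Step 3: The coefficients converge.}
Theorem~\ref{thm:classical}(i) and $F_n\to F$ give $M(z)/n\ip0$. Dividing \eqref{key} by $n$ and using \eqref{L2}, we find
\begin{equation}\label{equiv}
\frac1n\tr C\big(G(z)-R(z)\big)\ip0,\qquad z\in\cC_1\cup\cC_2 .
\end{equation}
If eigenvalues $t_n$ of $\Sigma$ converge to $t$, the corresponding eigenvalues $-1/(z+zt_n\um_n(z))$ of $R(z)$ are bounded and converge to $\rho_t(z)$. Since $H_p\to H$, it follows that $n^{-1}\tr\Sigma R(z)R(w)\to c\int t\rho_t(z)\rho_t(w)\,dH(t)$. Now use \eqref{equiv} with $C=\Sigma R(z)$, together with
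\[
G(z)G(w)W=\frac{zG(z)-wG(w)}{z-w}.
\]
For $z\in\cC_1$ and $w\in\cC_2$, this gives
\begin{equation}\label{coef}
D_n(z)\ip D(z),\qquad k_n(z,w)\ip k(z,w),\qquad k_n(z,z)\ip k(z,z).
\end{equation}
The first two limits are uniform on the contours, because on $\cE$ the functions $D_n$ and $k_n$ are $K$-Lipschitz there. The third limit, also uniform, follows from the second by Cauchy's formula $k_n(z,z)=\frac1{2\pi\ii}\oint_{\cC_2}k_n(z,w)(z-w)^{-1}dw$, which holds for $k$ as well.

\medskip\noindent\textbf{Step 4: Normality.}
Define
\[
U=\frac{\chi}{2\pi\ii}\oint_{\cC_1}\frac{f(z)}{D(z)}\,V_z\,dz,\qquad Z_n=\delta(U).
\]
Both are real, since $\cC_1$ is symmetric under conjugation. By \eqref{L2}, $EZ_n^2\le K$ and $\oint_{\cC_1}|\delta(\chi V_z)|\,|dz|=O_p(1)$. Solve \eqref{linear} for $M$ and substitute in \eqref{cauchy}. As $D$ has no zeros, \eqref{coef} gives
\begin{equation}\label{LZ}
L(W)=\mu_0+Z_n+o_p(1).
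\end{equation}
Near the support of $\chi$, the statistic $L(W)$ is a smooth function of $X$ with gradient $\nabla L=2\Sigma^{1/2}f'(W)Y$. Writing $f'(W)=-\frac1{2\pi\ii}\oint_{\cC_2}f'(w)G(w)\,dw$, we get
\[
T_n:=\frac1n\langle U,\nabla L\rangle=\frac{\chi}{2\pi^2}\oint_{\cC_1}\oint_{\cC_2}f(z)f'(w)\frac{k_n(z,w)}{D(z)}\,dw\,dz .
\]
Thus $|T_n|\le K$, and $T_n\ip\sigma_0^2$ by \eqref{coef}.

Let $\Phi=e^{\ii\theta(L(W)-\mu_0)}$. The product rule gives $\delta(\Phi U)=\Phi Z_n-\ii\theta\Phi T_n$, and this has mean zero by Lemma~\ref{lem:div}. Put $\varphi_n(\theta)=Ee^{\ii\theta Z_n}$. By \eqref{LZ} and $EZ_n^2\le K$, uniformly for bounded $\theta$,
\[
\varphi_n'(\theta)=\ii E[Z_n\Phi]+o(1)=-\theta E[T_n\Phi]+o(1)=-\theta\sigma_0^2\varphi_n(\theta)+o(1).
\]
Since $\varphi_n(0)=1$, integration gives $\varphi_n(\theta)\to e^{-\sigma_0^2\theta^2/2}$. With \eqref{LZ}, this proves the lemma.\qed

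\subsection{The effect of the radii: proof of Lemma \ref{lem:radial}}

Put $Y_0=\sqrt{c_n}\,A(\bu_1,\ldots,\bu_n)$ and $\Delta=\operatorname{diag}(d_1,\ldots,d_n)$, so that
\[
S_n=Y_0Y_0',\qquad B_n=S_n+Y_0\Delta Y_0'.
\]
Condition \eqref{lind} implies
\begin{equation}\label{Delta}
\|\Delta\|\ip0,\qquad\sum_jd_j^2\ip\tau/c .
\end{equation}
Indeed, the probability that some $|d_j|$ exceeds $\eta$ tends to zero, while $\sum_jd_j^2\mathbf 1_{\{|d_j|\le\eta\}}$ has mean tending to $\tau/c$ and variance at most $K\eta^2$.

We construct the Gaussian matrix $Y$ from the same directions and independent radii with $\chi_p^2$ squares. Then $Y=Y_0(I+\widetilde\Delta)^{1/2}$, where $\widetilde\Delta$ is diagonal and $\|\widetilde\Delta\|\ip0$ by \eqref{Delta}. Consequently $\|Y-Y_0\|$, $\|W_n-S_n\|$ and $\|B_n-S_n\|$ tend to zero in probability. Theorem~\ref{thm:classical}(ii) then places the spectra of all three matrices $W_n$, $S_n$, $B_n$ in $\cI_\varepsilon$ with probability tending to one.

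\medskip\noindent\textbf{Step 1: Expansion of a determinant.}
For $z\in\cC_1$ let $Q(z)=Y_0'(S_n-zI)^{-1}Y_0$. On the event $\cE_0=\{\spec S_n\subset\cI_\varepsilon\}$ we have $\|Q\|\le K$ and
\[
\det(B_n-zI)=\det(S_n-zI)\det(I+Q\Delta).
\]
When $\|\Delta\|$ is small, the series $h(z)=\sum_{r\ge1}(-1)^{r-1}r^{-1}\tr(Q\Delta)^r$ is a holomorphic logarithm of the last factor near $\cC_1$. Its derivative is $\tr(S_n-zI)^{-1}-\tr(B_n-zI)^{-1}$. So, with probability tending to one,
\begin{equation}\label{diff}
L(B_n)-L(S_n)=\frac1{2\pi\ii}\oint_{\cC_1}fh'\,dz=-\frac1{2\pi\ii}\oint_{\cC_1}f'h\,dz .
\end{equation}
Since $|\tr(Q\Delta)^r|\le\|Q\Delta\|_F^2\|Q\Delta\|^{r-2}$, the terms with $r\ge3$ contribute at most $K\|\Delta\|\sum_jd_j^2=o_p(1)$. Hence, uniformly on $\cC_1$,
\begin{equation}\label{h}
h=\sum_jQ_{jj}d_j-\frac12\sum_jQ_{jj}^2d_j^2-\frac12\sum_{i\ne j}Q_{ij}^2d_id_j+o_p(1).
\end{equation}

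\medskip\noindent\textbf{Step 2: The diagonal of $Q$.}
Fix $z\in\cC_1$. The matrix $\widetilde Q=Y'G(z)Y$ satisfies $\|\widetilde Q-Q\|\ip0$. Its law is invariant under orthogonal conjugation, because $YO$ has the law of $Y$ for every orthogonal $O$. Thus $\widetilde Q_{11}$ has the law of $\mathbf v'\widetilde Q\mathbf v$, with $\mathbf v$ uniform on $S^{n-1}$ and independent of $Y$. Given $Y$, this quadratic form has variance at most $2\|\widetilde Q\|^2/n$ and mean
\[
\frac1n\tr\widetilde Q=c_n+\frac zn\tr G(z)\ip q(z).
\]
Therefore $Q_{11}\ip q(z)$. The $\bu_j$ are exchangeable and $Q$ is bounded on $\cE_0$, so
\begin{equation}\label{diag}
E\Big[\mathbf 1_{\cE_0}\frac1n\sum_j|Q_{jj}-q|^2\Big]=E\big[\mathbf 1_{\cE_0}|Q_{11}-q|^2\big]\to0 .
\end{equation}

\medskip\noindent\textbf{Step 3: Averaging over the radii.}
Let $E_d$ denote expectation given the directions, and let $s=Ed_1^2=O(1/n)$. The $d_j$ are centered, independent, and independent of $Q$. On $\cE_0$, therefore,
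\begin{align*}
E_d\Big|\sum_j(Q_{jj}-q)d_j\Big|^2&=s\sum_j|Q_{jj}-q|^2,\\
E_d\Big|\sum_j(Q_{jj}^2-q^2)d_j^2\Big|&\le Ks\sum_j|Q_{jj}-q|,\\
E_d\Big|\sum_{i\ne j}Q_{ij}^2d_id_j\Big|^2&=2s^2\sum_{i\ne j}|Q_{ij}|^4\le2s^2n\|Q\|^4 .
\end{align*}
By \eqref{diag}, the expectations of the right sides over $\cE_0$ tend to zero, and they are bounded in $z$. Dominated convergence on $\cC_1$ allows us to replace $Q_{jj}$ by $q$ and to drop the off-diagonal sum when \eqref{h} is inserted in \eqref{diff}. We obtain
\[
L(B_n)-L(S_n)=-\frac1{2\pi\ii}\oint_{\cC_1}f'q\,dz\,\sum_jd_j+\frac1{4\pi\ii}\oint_{\cC_1}f'q^2\,dz\,\sum_jd_j^2+o_p(1).
\]
The first coefficient is $\alpha$ by Cauchy's formula, and the second is $\beta$ by integration by parts. In view of \eqref{Delta}, the lemma follows, and with it Theorem~\ref{thm:clt}.\qed

\appendix
\section{Appendix}

The first two lemmas hold for every $c>0$ and every compactly supported $H$ on $[0,\infty)$. Write $F=F^{c,H}$ and $\Omega=\CC\setminus\supp F$.

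\begin{lemma}\label{lem:rho}
For $t\in\supp H$, the function $\rho_t$ extends holomorphically to $\Omega$, and $|\rho_t(z)|\le1/\dist(z,\supp F)$.
\end{lemma}

\begin{proof}
As $\um$ is the transform of a distribution on $[0,\infty)$, we have $\Im(z\um(z))\ge0$ for $\Im z>0$, and $\um(\ii y)\to0$ as $y\to\infty$. So $\rho_t$ maps the upper half-plane into itself, and $-\ii y\rho_t(\ii y)\to1$. It is therefore the Stieltjes transform of a distribution $\nu_t$, which depends weakly continuously on $t$. Equation \eqref{mp} says that $F=\int\nu_t\,dH(t)$. The lower semicontinuous function $t\mapsto\nu_t(\RR\setminus\supp F)$ thus vanishes $H$-almost everywhere, and hence on all of $\supp H$.
\end{proof}

\begin{lemma}\label{lem:algebra}
The function $D$ has no zeros in $\Omega$. For distinct $z,w\in\Omega\setminus\{0\}$, with $\um=\um(z)$ in \eqref{alg1},
\begin{gather}
\frac{k(z,z)}{D(z)}=\int\frac{c(t\um')^2\,dH(t)}{\um(1+t\um)^3},\qquad q'(z)=\int\frac{ct\um'\,dH(t)}{(1+t\um)^2},\label{alg1}\\
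\frac{\partial}{\partial w}\frac{k(z,w)}{D(z)}=\frac{\um'(z)\um'(w)}{(\um(z)-\um(w))^2}-\frac1{(z-w)^2}.\label{alg2}
\end{gather}
\end{lemma}

\begin{proof}
Equation \eqref{mp} can be rewritten as
\begin{equation}\label{silv}
q(z)=1+z\um=c\int\frac{t\um}{1+t\um}\,dH(t),
\end{equation}
which gives the formula for $q'$. It also shows that on $\Omega\setminus\{0\}$ the value $\um(z)$ is nonzero and determines $z$. In particular $\um'\ne0$ there. Subtracting \eqref{silv} at $w$ from \eqref{silv} at $z$ and dividing by $z(\um(z)-\um(w))$, we get
\begin{equation}\label{two}
1-cw\int t\rho_t(z)\rho_t(w)\,dH(t)=-\frac{(z-w)\um(w)}{z(\um(z)-\um(w))}.
\end{equation}
Letting $w\to z$ gives $D=-\um/(z\um')\ne0$. If $0\in\Omega$, then $D(0)=1$.

Next, $k(z,z)=c\int t\rho_t\,(z\rho_t)'\,dH$ and $(z\rho_t)'=t\um'/(1+t\um)^2$. Division by $D$ gives the first formula in \eqref{alg1}. Finally, $(z-w)k(z,w)+D(z)$ equals the left side of \eqref{two}, so
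\[
\frac{k(z,w)}{D(z)}=\frac{\um'(z)}{\um(z)-\um(w)}-\frac1{z-w}-\frac{\um'(z)}{\um(z)} .
\]
Differentiating in $w$ gives \eqref{alg2}.
\end{proof}

The last lemma is the standard bound for the Gaussian divergence; see \citet[Proposition 1.3.1]{N06}.

\begin{lemma}\label{lem:div}
Let $V:\RR^{p\times n}\to\CC^{p\times n}$ be bounded and Lipschitz. Then $E\delta(V)=0$ and
\[
E|\delta(V)|^2\le\frac1nE\|V\|_F^2+\frac1{n^2}E\sum_{a,b}|\partial_aV_b|^2,
\]
where $a$ and $b$ run over the $pn$ entries.
\end{lemma}

\begin{proof}
The first claim is Gaussian integration by parts. For the second, mollify so that $V$ is smooth with bounded derivatives. Then $\partial_a\delta(V)=V_a+\delta(\partial_aV)$, and two integrations by parts give
\[
E|\delta(V)|^2=\frac1n\sum_aE\,\overline{V_a}\big(V_a+\delta(\partial_aV)\big)
=\frac1nE\|V\|_F^2+\frac1{n^2}\sum_{a,b}E\,\partial_b\overline{V_a}\,\partial_aV_b .
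\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\end{document}
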